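\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\swapnumbers
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\numberwithin{equation}{subsection}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fv}{\mathfrak v}

\begin{document}

\title[Subrepresentation Theorem]{Subrepresentation Theorem for\\ $p$-adic Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subrepresentation theorem of Kato and Takano is extended from symmetric subgroups to all algebraic subgroups $H$ of a reductive $p$-adic group, with arbitrary characters. The inducing representation is irreducible and relatively cuspidal for a Whittaker-induced reductive pair obtained from $H$ by degeneration. A version with modular coefficients is also proved. Two examples show that the original statement carries over neither to spherical subgroups nor to modular coefficients.
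\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ and $G$ the group of $F$-points of a connected reductive $F$-group. By a \emph{pair} we mean $(H,\chi)$, where $H$ is open of finite index in the group of $F$-points of an algebraic subgroup and $\chi$ is a smooth character of $H$. An irreducible representation is \emph{$(H,\chi)$-distinguished} if it embeds in the normalized induction $\Ind_H^G(\chi)$. For unimodular $H$ and trivial $\chi$, this asks for a non-zero $H$-invariant linear form.

When $H$ is the fixed group of an involution $\sigma$, Kato and Takano \cite[Theorem 7.1]{KT} proved a relative form of Jacquet's theorem. Every irreducible $H$-distinguished representation embeds in some $\Ind_P^G(\rho)$, where $P=MU$ is opposite to $\sigma(P)$ and $\rho$ is irreducible and relatively cuspidal for $M\cap H$. Their proof rests on constant terms, found independently by Lagier \cite{L}. Constant terms have since been developed for mixed models by Delorme \cite{D} and for spherical varieties by Sakellaridis and Venkatesh \cite{SV}. Delorme, Harinck and Sakellaridis \cite{DHS} described the Schwartz space through the cuspidal parts of the boundary degenerations, for symmetric spaces and a class of wavefront spherical varieties. These results on cuspidal functions need an open orbit of a minimal parabolic subgroup and a Cartan decomposition. Even for reductive spherical subgroups, the statement of \cite{KT} is false in general (see \ref{7.1}).

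In this paper we remove all assumptions on the pair. Two notions take the place of the groups $(M\cap H)U$.

A \emph{degeneration} of $(H,\chi)$ is a pair obtained from it by repeating three operations: taking a limit of conjugates, adjoining an abelian part of the normalizer, and taking a generic Fourier coefficient along a unipotent group (Definition \ref{3.1}). None of them enlarges the support of the Plancherel measure.

A \emph{Whittaker pair} $(J,\eta)$ of a Levi subgroup $M$ is built from a homomorphism $SL_2\to M$, possibly trivial, and a reductive subgroup $L$ of its centralizer which contains the split component $A_M$. One has $J=L\ltimes N$, where $N$ carries a generalized Whittaker character (Definition \ref{5.1}). A distinguished representation is \emph{relatively cuspidal} for $(J,\eta)$ if its generalized matrix coefficients are compactly supported modulo $J$, uniformly in the linear form.

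\begin{theoremA}[Theorem \ref{6.1}]
Let $(H,\chi)$ be any pair and $\pi$ an irreducible $(H,\chi)$-distinguished complex representation of $G$. There are a parabolic subgroup $P=MU$, a Whittaker pair $(J,\eta)$ of $M$ and an irreducible representation $\rho$ of $M$ such that:
\begin{enumerate}
\item $\pi$ embeds in $\Ind_P^G(\rho)$;
\item $\rho$ is $(J,\eta)$-relatively cuspidal;
\item $(JU,\eta)$ is a degeneration of $(H,\chi)$;
\item $|\eta|$ extends to a positive character $\omega$ of $M$, and for all $t\in\mathbb R$ the representation $\Ind_P^G(\rho\otimes\omega^{it-1})$ is unitary and weakly contained in $L^2(H\backslash G,\chi|\chi|^{it-1})$.
\end{enumerate}
One can take $(J,\eta)$ elliptic in the sense of Definition \ref{5.1}. If $H=G^\sigma$ and $\chi=1$, one can instead take $P$ opposite to $\sigma(P)$, $J=(M\cap H)A_M$ and $\eta$ trivial on $M\cap H$.
\end{theoremA}

The last sentence is the theorem of Kato and Takano over $F$. Conditions (3) and (4) tie the inducing data to $H$. For unitary $\chi$, they place $\Ind_P^G(\rho)$ in a family whose unitary axis lies in the spectrum of $L^2(H\backslash G,\chi)$.

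Theorem A is deduced from a statement which does not need complex coefficients.

\begin{theoremB}[Theorem \ref{5.3}]
Let $\pi$ be a finitely generated $(H,\chi)$-distinguished representation of $G$ over an algebraically closed field of characteristic different from $p$. Then $\pi$ is relatively cuspidal for a degeneration $(JU,\eta)$ of $(H,\chi)$, where $P=MU$ is a parabolic subgroup and $(J,\eta)$ is an elliptic Whittaker pair of $M$.
\end{theoremB}

In particular an irreducible $\pi$ embeds, with finite multiplicity, in the compactly induced representation $\ind_{JU}^G(\eta)$. The passage to an irreducible $\rho$ uses unitarity, and we show in \ref{7.2} that the statement of \cite{KT} fails over $\overline{\mathbb F}_\ell$. Our proofs use that $F$ has characteristic zero. Local fields of odd positive characteristic, which \cite{KT} allows for symmetric subgroups, are not covered.

Our substitute for the constant term is a simple observation. The vanishing of a vector in a space of coinvariants is a finite relation, so non-vanishing passes to Chabauty limits of subgroups. A pair which can be neither degenerated nor enlarged without losing $\pi$ therefore makes $\pi$ relatively cuspidal. Compact support then permits Fourier expansion, and an extremal argument with cocharacters produces the Whittaker pair.

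Several ingredients have earlier sources. Limits of algebraic subgroups are studied in \cite{CDW} over $\mathbb R$ and, for Cartan subgroups, in \cite{CLV} over $\mathbb Q_p$. Their effect on unitary induction goes back to Fell \cite{Fe}, and they are applied to temperedness in \cite{BK}. Our Fourier operation is a form of unfolding; compare \cite[\S 9.5]{SV}. Generalized Whittaker models are those of \cite{MW}. The deformation of a grading used in Section \ref{S5} is adapted from Gomez, Gourevitch and Sahi \cite{GGS} and from \cite{GGKPS}.

Section \ref{S1} contains the definitions. Limits of pairs are treated in Section \ref{S2} and degenerations in Section \ref{S3}. Relatively cuspidal degenerations are constructed in Section \ref{S4}. Theorem B is proved in Section \ref{S5} and Theorem A in Section \ref{S6}. The two examples occupy Section \ref{S7}.

\section{Relatively cuspidal representations}\label{S1}

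\subsection{}\label{1.1}
Boldface letters denote linear algebraic $F$-groups, roman letters their $F$-points and gothic letters their Lie algebras. Eigenvalues refer to a fixed faithful representation of $\mathbf G$. For a cocharacter $z$ of a reductive group $\mathbf M$, possibly with real coefficients, $P_M(z)$ is the parabolic subgroup whose Lie algebra is the sum of the non-negative weight spaces.

Representations are smooth, over an algebraically closed field $R$ of characteristic different from $p$. We fix a non-trivial smooth character $\psi:F\to R^\times$ and a square root in $R$ of the residue cardinality $q$, positive if $R=\mathbb C$. Induction $\Ind$, compact induction $\ind$ and Jacquet modules $\pi_P$ are normalized.

We use the following standard facts on an $F$-group $\mathbf B$.
\begin{enumerate}
\item[(a)] If $\mathbf B$ acts transitively on a variety $\mathbf Y$, then $B$ has finitely many orbits on $Y$ and the orbit maps $B\to Y$ are open \cite[\S 3.1, \S 6.4]{PR}.
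\item[(b)] $\mathbf B$ has Levi factors, and they are conjugate under the $F$-points of the unipotent radical \cite{Mo}.
\item[(c)] Let $\mathbf B$ be connected and reductive. The subgroup $B^+$ generated by the unipotent elements is closed and perfect. It is cocompact in the common kernel $B^1$ of the absolute values of the $F$-rational characters \cite[\S 6]{BT2}.
\item[(d)] For a finite group $\Gamma$, the $\mathbf B$-orbits in $\mathrm{Hom}(\Gamma,\mathbf B)$ are open \cite{W}.
\end{enumerate}

\subsection{}\label{1.2}
Call $H$ \emph{almost algebraic} if it is an open subgroup of finite index in $\mathbf H(F)$ for some $F$-group $\mathbf H$. We always take $\mathbf H$ to be the Zariski closure of $H$. Unipotent one-parameter groups are divisible, so $H$ contains all unipotent elements of $\mathbf H(F)$. By (a), the product of two almost algebraic subgroups, one normalizing the other, is almost algebraic. Put $\delta_H(h)=|\det\Ad(h)|_{\fh}|_F$.

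A \emph{pair} $D=(H,\chi)$ consists of an almost algebraic subgroup of $G$ and a smooth character $\chi:H\to R^\times$. Its conjugate $D^g$ has group $g^{-1}Hg$. For a representation $\pi$ of $G$ and $v\in\pi$, put
\begin{align*}
\pi_D&=\pi\big/\big\langle\pi(h)w-\chi(h)\delta_H^{1/2}(h)w\bigm| h\in H,\ w\in\pi\big\rangle,\\
\supp_D(v)&=\{g\in G\mid \pi(g)v\ne0\text{ in }\pi_D\}.
\end{align*}
Thus $g\in\supp_D(v)$ if and only if $v\neq 0$ in $\pi_{D^g}$. A linear form $\lambda$ on $\pi_D$ gives a map $\pi\to\Ind_H^G(\chi)$, which sends $v$ to the matrix coefficient $g\mapsto\lambda(\pi(g)v)$.

\begin{Definition}\label{1.3}
The representation $\pi$ is \emph{$D$-distinguished} if $\pi_D\ne0$. It is \emph{$D$-relatively cuspidal} if in addition $\supp_D(v)$ is compact modulo $H$ for every $v$.
\end{Definition}

If $\pi$ is finitely generated and $D$-relatively cuspidal, then $\pi_D$ is spanned by finitely many translates of the generators, and so is finite dimensional.

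\begin{Lemma}\label{1.4}
Let $D=(H,\chi)$ be a pair.

$(1)$ There is a unique $F$-homomorphism $\beta:\mathbf H\to\mathbb G_a$ such that $\theta=\chi\cdot(\psi\circ\beta)^{-1}$ is trivial on all unipotent elements of $H$.

$(2)$ For each $c\ge1$, the character $\theta$ takes only finitely many values on the elements whose eigenvalues have absolute values in $[c^{-1},c]$.

$(3)$ Let $\mathbf B$ be the stabilizer of $(\mathbf H,\beta)$ in $\mathbf G$. The stabilizer of $D$ in $G$ is open of finite index in $B$.
\end{Lemma}

\begin{proof}
(1) Write $\mathbf H=\mathbf L\ltimes\mathbf N$. The restriction of $\chi$ to $N$ is $\psi\circ\beta$ for a unique homomorphism $\beta:\mathbf N\to\mathbb G_a$. This is invariant under $H$, hence under $\mathbf H$. Its only extension to $\mathbf H$ is the one vanishing on $\mathbf L$. Now $\theta$ factors through $H\cap L$, and it kills the perfect group $(L^\circ)^+$.

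(2) By (c), $\theta$ has finite image on $H\cap(L^\circ)^1$. Let $m$ be the number of components of $\mathbf L$. On a maximal torus, each character of $\mathbf L^\circ$ is a monomial in the weights of the faithful representation. So, for $h$ as in the statement, the $L$-component of $h^m$ lies in finitely many cosets of $(L^\circ)^1$. This leaves finitely many values for $\theta(h)^m$, and hence for $\theta(h)$.

(3) The stabilizer of $D$ lies in $B$ by (1). It contains $H$ and the centralizer of $\mathbf L$ in $B$. The reductive group $\mathbf L$ acts trivially on $\mathfrak b/\fh$, so $\mathfrak b=\fh+\mathfrak b^{\mathbf L}$. Now apply (a).
\end{proof}

We write $\tilde\fh\subset\mathfrak g\oplus F$ for the graph of $d\beta$.

\section{Limits of pairs}\label{S2}

In this section we show that distinction survives in suitable limits of conjugates.

\subsection{}\label{2.1}
Pairs $D_n=(H_n,\chi_n)$ \emph{converge} to a pair $(H',\chi')$ if, for each compact open subset $C$ of $G$,
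\[
\chi_n(H_n\cap C)=\chi'(H'\cap C)\quad\text{for all large }n.
\]
Fix a non-principal ultrafilter on $\mathbb N$. The expressions ``$\lim$'' and ``almost all $n$'' refer to it. We write $\lim H_n$ for the closed subgroup formed by the elements $\lim h_n$, $h_n\in H_n$.

Suppose that $H'=\lim H_n$, that $\chi_n$ is trivial on $H_n\cap K$ for a fixed open subgroup $K$, and that $\chi_n(h_n)=\chi'(\lim h_n)$ for almost all $n$ whenever the limit exists. Then the displayed equality holds for each $C$ and almost all $n$. There are countably many $C$, so a subsequence of $D_n$ converges to $(H',\chi')$.

\begin{Lemma}\label{2.2}
Let $\mathbf H_n$ be fibres, over $F$-points, of one algebraic family of closed subgroups of an $F$-group $\mathbf B$. Let $H_n\subset\mathbf H_n(F)$ be open subgroups of bounded index. Then $\lim H_n$ is almost algebraic, and its Lie algebra is the limit of the $\fh_n$ in the Grassmannian.
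\end{Lemma}

\begin{proof}
Let $F_*$ be the ultrapower of $F$ and $\mathcal O\subset F_*$ the ring of classes of bounded sequences. This is a valuation ring, with residue map $\lim:\mathcal O\to F$. It is henselian, being a coarsening of the ultrapower of the ring of integers of $F$.

The $\mathbf H_n$ define a subgroup of $\mathbf B_{F_*}$. Let $\mathcal H$ be its schematic closure in $\mathbf B_{\mathcal O}$. This is a flat group scheme of finite type over a domain, hence of finite presentation \cite[I.3.4.7]{RG}. Its fibres have characteristic zero, so $\mathcal H$ is smooth. By Hensel's lemma $\mathcal H(\mathcal O)\to\mathcal H(F)$ is onto, which says that $\lim\mathbf H_n(F)=\mathcal H(F)$. The Lie algebra of $\mathcal H$ is a direct summand of $\mathfrak b\otimes\mathcal O$ whose generic fibre is the ultraproduct of the $\fh_n$. Its reduction is therefore $\lim\fh_n$. Finally, the bound on the index passes to the limit by the pigeonhole principle.
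\end{proof}

\begin{Proposition}\label{2.3}
Let $D_n=(H_n,\chi_n)$ be conjugates of a pair $D$, and let $v\in\pi$ be non-zero in every $\pi_{D_n}$. Then a subsequence converges to a pair $D'=(\lim H_n,\chi')$ such that $v\ne0$ in $\pi_{D'}$, and $\tilde\fh_n\to\tilde\fh'$ along this subsequence.
\end{Proposition}

\begin{proof}
Let $K$ be a compact open subgroup fixing $v$. The hypothesis forces $\chi_n$ to be trivial on $H_n\cap K$. Let $\beta_n,\theta_n$ be as in Lemma \ref{1.4}, and let $\tilde H_n\subset G\times F$ be the graph of $\beta_n$. By Lemma \ref{2.2}, the groups $H'=\lim H_n$ and $\tilde H'=\lim\tilde H_n$ are almost algebraic of dimension $\dim H$.

Let $(h,c)=\lim(h_n,\beta_n(h_n))$. By Lemma \ref{1.4}(2), $\theta_n(h_n)$ has the same value $\theta'(h,c)$ for almost all $n$. If $h=1$, this value is $\psi(-c)$. Hence $\theta'$ is a well-defined character of $\tilde H'$. By Lemma \ref{1.4}(2) again, it takes finitely many values on unipotent elements, so it is trivial on them by divisibility. It follows that $\tilde H'$ does not contain $1\times F$. Thus $\tilde H'$ is the graph of an algebraic homomorphism $\beta'$ defined on a subgroup of finite index in $H'$.

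We check that this subgroup is all of $H'$. As $\lim\tilde\fh_n$ is a graph, $\beta_n(x_n)=d\beta_n(\log x_n)$ has limit $0$ whenever $x_n\in H_n$ has limit $1$. Given $h=\lim h_n\in H'$, write $h^m=\lim k_n$ with $m\ge1$, $k_n\in H_n$ and $\beta_n(k_n)$ bounded. Taking $x_n=k_n^{-1}h_n^m$, we see that $\lim\beta_n(h_n)$ exists, as required.

Put $\chi'=\theta'\cdot(\psi\circ\beta')$. Then $\chi_n(h_n)=\chi'(\lim h_n)$ for almost all $n$. In particular $\chi'$ is trivial on $H'\cap K$. The homomorphism attached to $\chi'$ by Lemma \ref{1.4} is $\beta'$. The assertions on convergence now follow from \ref{2.1}.

If $v$ vanished in $\pi_{D'}$, there would be a finite relation
\[
v=\sum_i\bigl(\pi(h_i)w_i-\chi'(h_i)\delta_{H'}^{1/2}(h_i)w_i\bigr),\qquad h_i=\lim h_{i,n}.
\]
Since $\fh'=\lim\fh_n$, we have $\delta_{H_n}(h_{i,n})=\delta_{H'}(h_i)$ for almost all $n$. Also $\pi(h_{i,n})w_i=\pi(h_i)w_i$ for almost all $n$. The same relation would then give $v=0$ in $\pi_{D_n}$.
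\end{proof}

\section{Degenerations}\label{S3}

\begin{Definition}\label{3.1}
A \emph{degeneration} of a pair is a pair obtained from it by finitely many steps $D=(H,\chi)\rightsquigarrow D'=(H',\chi')$ of the following kinds.
\begin{enumerate}
\item[(L)] A sequence of conjugates of $D$ converges to $D'$. This includes conjugation.
\item[(E)] $H$ is normal in $H'$, the quotient $H'/H$ is abelian, and $\chi'|_H=\chi$.
\item[(F)] Let $V$ be a unipotent algebraic subgroup normalized by $H$, with $[V,V]\subset\ker\chi$. The smooth characters of $V$ which agree with $\chi$ on $V\cap H$ form an affine space $\Xi$ under $(\fv/\fv\cap\fh)^*$. Call $\xi\in\Xi$ \emph{regular} if its stabilizer $H_\xi$ has the least possible dimension. The new pair is $D_\xi=(H_\xi V,\chi\xi)$ for a regular $\xi$.
\end{enumerate}
\end{Definition}

In (E) the group $H$ acts trivially on $\fh'/\fh$, so $\delta_{H'}|_H=\delta_H$.

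\begin{Lemma}\label{3.2}
Let $V$ be as in {\rm(F)}. If $\pi$ is $D$-relatively cuspidal, then it is $D_\xi$-distinguished for some regular $\xi$.
\end{Lemma}

\begin{proof}
Choose a linear form $\lambda$ on $\pi_D$ and $v\in\pi$ with $\lambda(v)\ne0$. As $HV$ is a closed subgroup, the integral
\[
\lambda_\xi(w)=\int_{V\cap H\backslash V}\lambda(\pi(x)w)\,\xi(x)^{-1}\,dx
\]
has compactly supported integrand. The function $\xi\mapsto\lambda_\xi(v)$ is locally constant, and it is non-zero by Fourier inversion. Regular points are dense, so $\lambda_\xi\ne0$ for some regular $\xi$. This form transforms under $V$ by $\xi$. It transforms under $H_\xi$ by $\chi\delta_H^{1/2}d$, where $d$ is the absolute value of the determinant on $\fv/\fv\cap\fh$.

Near $\xi$ the Lie algebras $\fh_{\xi'}$ form a vector bundle. Differentiating the identity $X(\xi')\cdot\xi'=0$ for its sections $X$ shows that $\fh_\xi$ acts trivially on $T_\xi\Xi/\fh\cdot\xi$. So $H_\xi$ acts on this quotient through a finite group. The absolute value of its determinant on $\fh/\fh_\xi$ is therefore $d^{-1}$. This gives $\delta_{H_\xi V}=\delta_Hd^2$ on $H_\xi$, so $\lambda_\xi$ factors through $\pi_{D_\xi}$.
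\end{proof}

For $R=\mathbb C$ and $t\in\mathbb R$, put $\chi_t=\chi|\chi|^{it-1}$ and $I_t(D)=L^2(H\backslash G,\chi_t)$.

\begin{Proposition}\label{3.3}
If $D'$ is a degeneration of $D$, then $I_t(D')$ is weakly contained in $I_t(D)$ for every $t$.
\end{Proposition}

\begin{proof}
Weak containment is transitive and is preserved by induction \cite[Appendix F]{BHV}. We treat the three steps in turn.

(L) If any pairs $D_n$ converge to $D'$, then $I_t(D')$ is weakly contained in the sum of the $I_t(D_n)$. This is a case of Fell's continuity of induction \cite{Fe}, and here it can be seen directly. Averaging over $H$ maps $C_c^\infty(G)$ onto a dense subspace of $I_t(D)$. The inner product of the images of $f_1$ and $f_2$ is
\[
\int_H\chi_t^{-1}(h)\,\delta_H^{-1/2}(h)\int_Gf_1(hg)\overline{f_2(g)}\,dg\,d_rh,
\]
with $d_rh$ a right Haar measure. Give $H_n\cap K$ volume $1$ for a fixed compact open $K$. Volumes and modulus characters are computed by counting the cosets of open subgroups which meet $H_n$. So this expression for $D_n$ equals the one for $D'$ when $n$ is large.

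(E) The unitary representation of $H'$ induced from $\chi_t$ is $\chi'_t\otimes L^2(H'/H)$. It weakly contains $\chi'_t$ because $H'/H$ is abelian.

(F) Fourier transform along $V$ identifies the unitary representation of $HV$ induced from $\chi_t$ with the square integrable half-densities on $\Xi$. Here $V$ acts by multiplication and $H$ by its natural action times $\chi_t$. The $H$-orbits are locally closed. By Mackey's imprimitivity theorem, $I_t(D)$ is the direct integral of the $I_t(D_\xi)$ over the orbits. Hence $I_t(D_\xi)$ is weakly contained in $I_t(D)$ for almost every $\xi$.

Any regular $\xi$ is the limit of a sequence of regular points $\xi_n$ with this property. By Lemma \ref{2.2}, $H^\flat=\lim H_{\xi_n}$ has finite index in $H_\xi$. By \ref{2.1}, a subsequence of $D_{\xi_n}$ converges to $D^\flat=(H^\flat V,\chi\xi)$. So $I_t(D^\flat)$ is weakly contained in $I_t(D)$, and it contains $I_t(D_\xi)$.
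\end{proof}

\section{Relatively cuspidal degenerations}\label{S4}

\begin{Proposition}\label{4.1}
Let $\pi$ be finitely generated and $(H_0,\chi_0)$-distinguished, and let $Q\supset H_0$ be a parabolic subgroup. Then $\pi$ is relatively cuspidal for a degeneration $(H,\chi)$ with $H\subset Q$. One can require that every normal subgroup of $Q$ contained in $H_0$ (resp.\ in $\ker\chi_0$) is contained in $H$ (resp.\ in $\ker\chi$).
\end{Proposition}

\begin{proof}
Consider the pairs which distinguish $\pi$ and are reached by steps (L) with conjugating elements in $Q$ and steps (E) inside $Q$. All of them meet the last requirement. Choose $D=(H,\chi)$ among them so that, in this order of priority,
\begin{enumerate}
\item[(i)] $\dim H$ is maximal;
\item[(ii)] the dimension of the $\mathbf Q$-orbit of $\tilde\fh$ in the Grassmannian is minimal;
\item[(iii)] the number of components of $\mathbf H$ is minimal.
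\end{enumerate}
Let $B$ be the stabilizer of $D$ in $Q$. It is almost algebraic by Lemma \ref{1.4}(3). It acts on $\pi_D$ and preserves each $\supp_D(v)$.

\emph{Step 1: $Q\cap\supp_D(v)$ is compact modulo $B$.} Let $g_n$ be a sequence in this set. We must find a subsequence which is bounded modulo $B$. We may replace $(g_n,v)$ by $(g_nk_nx^{-1},\pi(x)v)$, where $x\in Q$ is fixed and $k_n\to1$ in $Q$.

By Proposition \ref{2.3}, we may assume that $D^{g_n}$ converges to a pair $D'$ which distinguishes $\pi$, and that $\Ad(g_n)^{-1}\tilde\fh\to\tilde\fh'$. Orbits in the boundary of $\mathbf Q\cdot\tilde\fh$ have smaller dimension, so $\tilde\fh'\in\mathbf Q\cdot\tilde\fh$ by (ii). By (a) there are $k_n\to1$ with $\Ad(g_nk_n)^{-1}\tilde\fh=\tilde\fh'$ for large $n$. After a replacement as above, all $g_n$ lie in the stabilizer $\mathbf B_1$ of $\tilde\fh$ in $\mathbf Q$.

The group $\mathbf B_1$ contains $\mathbf H$ and normalizes $\mathbf H^\circ$. Let $\Gamma\simeq\mathbf H/\mathbf H^\circ$ be the image of $H$ in $(\mathbf B_1/\mathbf H^\circ)(F)$. We may assume that each sequence $g_n^{-1}\gamma g_n$, $\gamma\in\Gamma$, either converges or leaves every compact set. Apply Proposition \ref{2.3} again. The limit pair has the same $\tilde\fh$ as $D$, and its component group consists of limits of these sequences. By (iii), all the sequences converge.

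We thus have a convergent sequence in $\mathrm{Hom}(\Gamma,\mathbf B_1/\mathbf H^\circ)(F)$. By (d) and (a), its terms are eventually conjugate to its limit by elements tending to $1$. These elements lift to elements of $B_1$ tending to $1$. After a second replacement, the $g_n\in B_1$ centralize $\Gamma$. They then stabilize $(\mathbf H,\beta)$, and so lie in finitely many cosets of $B$ by Lemma \ref{1.4}(3).

\emph{Step 2: $B/H$ is compact.} As $Q\backslash G$ is compact, $\pi$ is finitely generated over $Q$. By Step 1, $\pi_D$ is finitely generated over $B$.

Suppose that $B$ has a unipotent one-parameter subgroup $A\not\subset H$. A non-zero smooth representation of $A\simeq F$ is a sheaf on the dual group, and has a non-zero stalk. So $HA$ acts by a character on a non-zero quotient of $\pi_D$. This gives a step (E) contradicting (i).

Unipotent elements of $(\mathbf B/\mathbf H)(F)$ lift to unipotent elements of $B$, so they are trivial. Thus $\mathbf B/\mathbf H$ is reductive. Let $\mathbf A$ be a maximal split torus of $\mathbf B$ and put $A=\mathbf A(F)\cap B$. By (c), $HA$ is cocompact in $B$. Hence $\pi_D$ is finitely generated over $A$. An open subgroup of $A$ acts trivially, and the quotient of $A$ by it is finitely generated. By the Nullstellensatz, $\pi_D$ has a one-dimensional quotient as an $HA$-module. This is again a step (E), so $\dim HA=\dim H$ by (i). Therefore $H$ has finite index in $HA$, and $B/H$ is compact.

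The two steps show that $Q\cap\supp_D(v)$ is compact modulo $H$ for every $v$. Write $G=QC$ with $C$ compact. Applying this to the finitely many vectors $\pi(c)v$, $c\in C$, finishes the proof.
\end{proof}

\section{Whittaker pairs}\label{S5}

Let $P=MU$ be a parabolic subgroup and $\kappa$ the Killing form of $\fm$. An $F$-homomorphism $\varphi:SL_2\to\mathbf M$ gives a cocharacter $\gamma(t)=\varphi(\mathrm{diag}(t,t^{-1}))$. It also gives nilpotent elements $e,f$ of $\gamma$-weights $2,-2$, the images of the standard ones.

\begin{Definition}\label{5.1}
A pair $(J,\eta)$ of $M$ is a \emph{Whittaker pair} if, for some $\varphi$ and the grading of $\fm$ by $\gamma$, one has $J=L\ltimes N$, where
\begin{enumerate}
\item $\mathbf L$ is reductive and $A_M\subset L\subset Z_M(\varphi)$;
\item $\exp\fm_{\ge2}\subset N\subset\exp\fm_{\ge1}$;
\item $\eta(\exp X)=\psi(\kappa(f,X))$ for $X\in\fm_{\ge2}$.
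\end{enumerate}
It is \emph{elliptic} if every $F$-cocharacter $z$ of $Z_{\mathbf M}(\varphi)$ with $L\subset P_M(z)$ is central in $\mathbf M$. We extend $\eta$ to $JU$ trivially on $U$.
\end{Definition}

\begin{Lemma}\label{5.2}
If $(J,\eta)$ is elliptic, every smooth character $J\to\mathbb R_{>0}$ extends to a positive character of $M$.
\end{Lemma}

\begin{proof}
Such a character kills $N$. Its restriction to $A_M$ extends to $M$, so we may assume that it is trivial on $A_M$. Let $\mathbf A$ be the split component of $\mathbf L^\circ$. The character is determined by an $L$-invariant linear form on $X_*(\mathbf A)\otimes\mathbb R$. By ellipticity the $L$-fixed cocharacters lie in $\mathbf A_M$, so the form vanishes on them. Since $L$ acts through a finite group, the form is zero.
\end{proof}

\begin{Theorem}\label{5.3}
Let $\pi$ be finitely generated and $D_0$-distinguished. There are a parabolic subgroup $P=MU$ and an elliptic Whittaker pair $(J,\eta)$ of $M$ such that $(JU,\eta)$ is a degeneration of $D_0$ and $\pi$ is $(JU,\eta)$-relatively cuspidal.
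\end{Theorem}

\begin{proof}
Let $\mathcal D$ be the set of degenerations of $D_0$ which distinguish $\pi$. Choose $P=MU$ of least dimension such that some $(H,\chi)\in\mathcal D$ has $H\subset P$ and $U\subset\ker\chi$. The group $G$ itself satisfies this condition.

\emph{Step 1: an extremal grading.} Let $\mathbf T$ be a maximal split torus of the derived group of $\mathbf M$. Give $\mathfrak a=X_*(\mathbf T)\otimes\mathbb R$ the inner product $(s,z)=\sum_\alpha\alpha(s)\alpha(z)$, summed over the roots in $\fm$ with multiplicity. An element $s\in\mathfrak a$ grades $\fm$ by real numbers. Let $M_s$ be the Levi subgroup with Lie algebra $\fm_0$, and put
\[
Q_s=P_M(s)U,\qquad V_s^{>r}=\exp(\fm_{>r})U,\qquad V_s^{\ge2}=\exp(\fm_{\ge2})U.
\]
Let $\Sigma$ be the set of $s$ for which some $(H,\chi)\in\mathcal D$ satisfies
\begin{equation}\label{adm}
H\subset Q_s,\qquad V_s^{>2}\subset\ker\chi.
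\end{equation}
It contains $0$. For $s'$ close to $s$ we have $Q_{s'}\subset Q_s$ and $V_s^{>2}\subset V_{s'}^{>2}$, so $\Sigma$ is closed.

It is also bounded. Given $s\in\Sigma$, choose simple roots for which $s$ is dominant. Suppose $\alpha(s)>2$ for a simple root $\alpha$. The maximal parabolic subgroup of $M$ omitting $\alpha$ contains $P_M(s)$, and its unipotent radical lies in $\exp\fm_{>2}$. This contradicts the choice of $P$. So $0\le\alpha(s)\le2$ for all simple $\alpha$.

Fix $s\in\Sigma$ of maximal norm and a pair satisfying \eqref{adm}. Apply Proposition \ref{4.1} with $Q=Q_s$, then Lemma \ref{3.2} with $V=V_s^{\ge2}$, and then Proposition \ref{4.1} again. We obtain $D=(H,\chi)\in\mathcal D$ such that \eqref{adm} holds, $V_s^{\ge2}\subset H$, and $\pi$ is $D$-relatively cuspidal. The torus $A_M$ stabilizes $D$ and acts on the finite dimensional space $\pi_D$. After one more step (E), we may also assume $A_M\subset H$. These properties are preserved when $D$ is conjugated by $Q_s$.

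\emph{Step 2: the grading comes from $SL_2$.} There is a unique $f\in\fm_{-2}$ with $\chi(\exp X)=\psi(\kappa(f,X))$ on $\fm_{\ge2}$. Let $L$ be the image of $H$ in $M_s=Q_s/V_s^{>0}$. It fixes $f$, because $H$ fixes $\chi$.

By the graded Jacobson--Morozov theorem, $f$ comes from a homomorphism $\varphi$ with $e\in\fm_2$ and $\gamma$ valued in $\mathbf M_s$. If $f=0$ we take $\varphi$ trivial. Conjugating by $M_s$, we may assume $\gamma\in\mathfrak a$. We make two observations on an element $z\in\mathfrak a$ for which $e$ and $f$ have weight $0$.

First, $(\gamma,z)=0$. Indeed each $z$-weight space of $\fm$ is an $SL_2$-module, so its $\gamma$-weights sum to zero.

Second,
\begin{equation}\label{move}
L\subset P_M(z)\ \text{ and }\ (s,z)\ge0\quad\Longrightarrow\quad z=0.
\end{equation}
To see this, put $s'=s+\varepsilon z$ with $\varepsilon>0$ small. Then $Q_{s'}=(P_M(z)\cap M_s)V_s^{>0}$ contains $H$. The group $V_{s'}^{>2}$ is generated by $V_s^{>2}$ and the elements $\exp X$ with $X\in\fm_2$ of positive $z$-weight. Such $X$ are orthogonal to $f$, so $V_{s'}^{>2}\subset\ker\chi$. Thus $s'\in\Sigma$. If $z\ne0$, its norm exceeds that of $s$, which is impossible.

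Take $z=s-\gamma$. Then $e,f$ have $z$-weight $0$, and $(s,z)=(z,z)\ge0$. The centralizer of $f$ lies in its Jacobson--Morozov parabolic subgroup $P_M(-\gamma)$. On $\fm_0$ the weights of $z$ and $-\gamma$ agree, so $L\subset P_M(z)$. By \eqref{move}, $s=\gamma$. Consequently $L$ centralizes $f$ and $\gamma$, hence $\varphi$.

\emph{Step 3: ellipticity and reductivity.} Let $z$ be an $F$-cocharacter of the reductive group $\mathbf C=Z_{\mathbf M}(\varphi)$ with $L\subset P_M(z)$. After conjugation by $M_s$, it takes values in $\mathbf T\mathbf A_M$. Its projection to $\mathfrak a$ is orthogonal to $s=\gamma$, and so vanishes by \eqref{move}. Thus $z$ is central.

Suppose that $\mathbf L$ has a non-trivial unipotent radical. By the Borel--Tits theorem \cite[\S 3]{BT1}, $L$ normalizes a proper parabolic $F$-subgroup $\mathbf P'=\mathbf M'\mathbf U'$ of $\mathbf C^\circ$. The normalizer of $\mathbf P'$ in $C$ is $C'U'$, where $C'$ normalizes both $\mathbf P'$ and $\mathbf M'$. The group $C'$ acts on $X_*(\mathbf A_{M'})$ through a finite group. Summing over an orbit, we find a $C'$-fixed cocharacter $z$ which defines $\mathbf P'$. Then $L\subset P_M(z)$ and $z$ is not central, a contradiction. So $\mathbf L$ is reductive.

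A Levi factor of $\mathbf H$ is now also a Levi factor of $\mathbf L\ltimes\mathbf V_s^{>0}$. By (b), after conjugation by $V_s^{>0}$ it equals $\mathbf L$. This conjugation does not change $f$. We then have $H=(L\ltimes N)U$ with $N=H\cap\exp\fm_{\ge1}$. The pair $(LN,\chi|_{LN})$ is as required.
\end{proof}

\subsection{{\it The symmetric case}}\label{5.4}
Let $H=G^\sigma$ and $\chi=1$, and let $\pi$ be finitely generated and distinguished. Call $P$ \emph{$\sigma$-split} if it is opposite to $\sigma(P)$, and take $M=P\cap\sigma(P)$. We show that $\pi$ is relatively cuspidal for a degeneration
\[
\bigl((M\cap H)A_MU,\ \eta\bigr),\qquad P\ \sigma\text{-split},\quad\eta|_{(M\cap H)U}=1.
\]
Here $((M\cap H)A_M,\eta)$ is a Whittaker pair with trivial $\varphi$, not necessarily elliptic.

For $\sigma$-split $P$ put $D_P=((M\cap H)U,1)$. Let $a_n\in A_M$ be such that $\Ad(a_n)\to0$ on $\mathfrak u$. We claim that $H'=\lim a_n^{-1}Ha_n$ equals $(M\cap H)U$. Clearly $H'\supset M\cap H$. We have $\fh=(\fm\cap\fh)\oplus\{X+\sigma X\mid X\in\mathfrak u\}$, so Lemma \ref{2.2} gives $\fh'=(\fm\cap\fh)\oplus\mathfrak u$. Thus $U$ is the unipotent radical of $H'$, and $H'\subset P$. Let $m=\lim a_n^{-1}h_na_n\in H'\cap M$. For almost all $n$ we can write $h_n=y_nm_nx_n\in\sigma(U)MU$, with $\lim m_n=m$ and $\lim x_n=1$. The equation $\sigma(h_n)=h_n$ reads
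\[
\sigma(y_n)^{-1}y_nm_n=\sigma(m_n)\sigma(x_n)x_n^{-1}.
\]
The product map $U\times\sigma(U)\times M\to G$ is an open embedding, so $m=\sigma(m)$. This proves the claim. In particular $D_P$ is a degeneration of $(H,1)$.

Choose $P$ minimal such that $\pi$ is $D_P$-distinguished. Suppose that some $M\cap\supp_{D_P}(v)$ is not compact modulo $(M\cap H)A_M$. By the polar decomposition \cite{BO}, $M$ is a finite union of sets $(M\cap H)S\Omega$, with $\Omega$ compact and $S$ a split torus inverted by $\sigma$. So, after changing $v$, the support contains a sequence $a_n\in S$ which is unbounded modulo $A_M$.

Pass to a subsequence and absorb bounded factors into $v$. We may then assume that each root $\alpha$ of $S$ in $\fm$ has $\alpha(a_n)=1$, or $|\alpha(a_n)|\to0$, or $|\alpha(a_n)|\to\infty$, and that $a_n$ lies in the connected kernel of the roots of the first kind. The roots of the first two kinds define a $\sigma$-split $P'\subsetneq P$. By the claim, applied in $M$, and Proposition \ref{2.3}, $\pi$ is $D_{P'}$-distinguished. This is a contradiction.

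All supports are therefore compact modulo $(M\cap H)A_MU$, and $\pi_{D_P}$ is finitely generated over $A_M$. A one-dimensional quotient gives $\eta$ by a step (E).

\section{Relative subrepresentation theorem}\label{S6}

In this section $R=\mathbb C$. The final use of unitarity follows \cite[Proposition 1.11]{KT}.

\begin{Theorem}\label{6.1}
Let $\pi$ be irreducible and $D$-distinguished. Take $P=MU$ and $(J,\eta)$ as in Theorem \ref{5.3}, or as in \ref{5.4} in the symmetric case. Then $\pi$ embeds in $\Ind_P^G(\rho)$ for an irreducible $(J,\eta)$-relatively cuspidal representation $\rho$ of $M$. Moreover $|\eta|$ extends to a positive character $\omega$ of $M$, and $\Ind_P^G(\rho\otimes\omega^{it-1})$ is unitary and weakly contained in $I_t(D)$ for every $t\in\mathbb R$.
\end{Theorem}

\begin{proof}
In the elliptic case $\omega$ exists by Lemma \ref{5.2}. In the symmetric case, let $\omega$ be the positive character of $M$ equal to $|\eta|$ on $A_M$. Then $\omega\circ\sigma=\omega^{-1}$ on $A_M$, hence on $M$. So $\omega$ is trivial on $M\cap H$ and extends $|\eta|$.

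On $J$ we have $\delta_{JU}=\delta_J\delta_P$, so $(\pi_P)_{(J,\eta)}=\pi_{(JU,\eta)}$. Since $J\backslash M$ is closed in $JU\backslash G$, the Jacquet module $\pi_P$ is $(J,\eta)$-relatively cuspidal. A non-zero linear form on its coinvariants maps $\pi_P$ onto a non-zero subrepresentation $W\subset\ind_J^M(\eta)$. This is admissible of finite length. The twist $W\otimes\omega^{-1}$ lies in $L^2(J\backslash M,\eta|\eta|^{-1})$, so $W$ is semisimple.

Let $\rho$ be an irreducible summand of $W$. It is distinguished, being a subrepresentation of $\ind_J^M(\eta)$. It is also a quotient of $\pi_P$. Hence it is relatively cuspidal, and $\pi$ embeds in $\Ind_P^G(\rho)$ by Frobenius reciprocity.

Finally $\rho\otimes\omega^{it-1}$ lies in $L^2(J\backslash M,\eta_t)$. So $\Ind_P^G(\rho\otimes\omega^{it-1})$ lies in $I_t(JU,\eta)$, and Proposition \ref{3.3} applies.
\end{proof}

\section{Examples}\label{S7}

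We give two cases in which the statement of \cite{KT} cannot be kept unchanged. Assume that $p$ is odd.

\subsection{A reductive spherical subgroup of $Sp_4$}\label{7.1}
Let $R=\mathbb C$ and $G=Sp(W_1\oplus W_2)$, with $W_1,W_2$ symplectic planes. Let $H=SL(W_1)\times T$, where $T\subset SL(W_2)$ is the norm one torus of the unramified quadratic extension. This is a reductive spherical subgroup. We find an irreducible $H$-distinguished $\pi$ with two properties:
\begin{enumerate}
\item $\pi$ does not embed in $C_c^\infty(H\backslash G)$;
\item if $\pi\subset\Ind_P^G(\rho)$ with $P=MU$ proper and $\rho$ irreducible, and if $P'$ is a parabolic subgroup with Levi factor $M$ and $P'H$ open, then $\rho$ is not distinguished by the image of $P'\cap H$ in $M$.
\end{enumerate}

Let $\tau$ be a simple supercuspidal representation of $GL_2(F)$ with trivial central character. It is compactly induced from a character whose restriction to the pro-$p$ Iwahori subgroup is
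$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\mapsto\psi_0(b+c/\varpi)$,
with $\psi_0$ a non-trivial character of the residue field. The residues of $b$ and $c/\varpi$ describe the action on the neighbours of the two ends of an edge of the tree.

We claim that $\tau^T=0$. The torus $T$ fixes a vertex. Consider an edge whose ends are at distances $n-1$ and $n$ from it. The $n$-th congruence subgroup of $T$ fixes all neighbours of the near end, and permutes transitively the $q$ outer neighbours of the far end. So the inducing character at this edge is non-trivial on that subgroup. Mackey's formula proves the claim.

Let $\pi$ be induced from $\tau|\det|^s$ on the Siegel parabolic subgroup, with $s$ real and so large that $\pi$ is irreducible and not unitary. This gives (1). A Lagrangian $l_1\oplus l_2$ with $l_i\subset W_i$ has compact $H$-orbit, and its stabilizer acts on it by the matrices $\mathrm{diag}(t,\pm1)$. By the Kirillov model, every positive character of this diagonal group is a quotient of $\tau$. Integration over the orbit therefore gives a non-zero $H$-invariant form on $\pi$.

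In (2), uniqueness of cuspidal support forces $M\simeq GL_2(F)$ and $\rho=\tau|\det|^{\pm s}$. The Lagrangians with open orbit are the graphs of the anti-symplectic maps $W_2\to W_1$. The stabilizer of such a graph acts on it as $T$ acts on $W_2$. So (2) follows from $\tau^T=0$.

The conclusion of Theorem A holds here with the ordinary Whittaker pair of $GL_2(F)$. Steps (L) and (E) replace $T$ by a Borel subgroup of $SL(W_2)$. A step (F) along the unipotent radical of the stabilizer of the corresponding line then gives $JU$.

\subsection{A Galois pair with modular coefficients}\label{7.2}
Let $E/F$ be a ramified quadratic extension, $\ell$ an odd prime dividing $q+1$, and $R=\overline{\mathbb F}_\ell$. The character $\nu=|\cdot|_E$ with values in $R$ has order $2$ and is trivial on $F^\times$. Let $G=GL_4(E)$, and let $H\simeq GL_4(F)$ be the stabilizer of the $F$-form
\[
W=\{(x,y,z,\bar x)\mid x\in E,\ y,z\in F\}\subset E^4.
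\]
Let $\pi=1_{GL_3(E)}\times\nu$. It is irreducible, because the segments $(\nu^{-1},1,\nu)$ and $(\nu)$ are not linked \cite[\S 7]{MS}. We show that $\pi$ is $H$-distinguished, but that the conclusion of \cite[Theorem 7.1]{KT} fails for it.

Realize $\pi$ on the locally constant functions $\phi$ on $E^4\setminus0$ with $\phi(tv)=\nu(t)\phi(v)$, the action being $\nu(\det g)^{1/2}\phi(vg)$. As $|t|_F^{-4}=1$ in $R$, the restriction of $\phi$ to $W$ is a density on $\mathbb P(W)$. Its integral $\lambda(\phi)$ is $H$-invariant.

Let $\phi$ be equal to $1$ on $\mathcal O_E\times\{1\}\times\mathcal O_E^2$ and zero off the $E^\times$-multiples of this set. For $a=\mathrm{diag}(t,1,1,t^{-1})$ with $0\ne t\in\mathcal O_F$,
\[
\lambda(\pi(a)\phi)=\int_{E\times F}\phi(tx,1,z,t^{-1}\bar x)\,dx\,dz=\mathrm{vol}(t\mathcal O_E)\,\mathrm{vol}(\mathcal O_F)\ne0.
\]
The elements $\sigma(a)^{-1}a=a^2$ are unbounded modulo the centre. So $\pi$ is distinguished but not relatively cuspidal, which rules out $P=G$.

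A proper $\sigma$-split parabolic subgroup $P$ has type $(1,1,1,1)$, $(2,2)$ or $(1,2,1)$, and $\sigma$ reverses the order of the blocks of $M$. Suppose that $\pi\subset\Ind_P^G(\rho)$ with $\rho$ irreducible. Then $\rho$ is a quotient of $\pi_P$. By the geometric lemma, its central character is unramified.

In the first two cases, $M\cap H$ contains a central element of $M$ equal to a uniformizer $\varpi_E$ on half of the blocks and to $\bar\varpi_E$ on the others. It acts on $\rho$ as the scalar matrix $\varpi_E$ does, that is, by $-1$. So $\rho$ is not $M\cap H$-distinguished.

In the third case, the geometric lemma shows that the middle factor of $\rho$ is a subquotient of $1\times\nu$. This factor is not cuspidal, because $\pi$ has a non-zero Jacquet module along a Borel subgroup. The two characters $\nu^{\pm1/2}\circ\det$ account for the whole Jacquet module of $1\times\nu$, so the middle factor is one of them. Both are non-trivial on $GL_2(F)\subset M\cap H$. Again $\rho$ is not distinguished.

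Thus over $\overline{\mathbb F}_\ell$ the embedding $\pi\subset\Ind_P^G(\ind_J^M\eta)$ given by \ref{5.4} cannot in general be replaced by one induced from an irreducible distinguished representation.

\end{document}
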